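\documentclass[a4paper]{llncs}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the enumeration of regular colored graphs of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Gurau and Schaeffer proved that the rooted $(D+1)$-edge-colored bipartite graphs of a given degree are described by finitely many reduced schemes, and deduced an explicit algebraic form for their generating function. We give a short proof of this theorem, the same for all $D\geq3$. The main step is to group the vertices of a graph of degree $\delta$ into pairs so that an associated incidence graph has at most $D\delta$ independent cycles. Finiteness then follows by counting the branch points of that graph, with a linear bound on the size of the schemes.
\end{abstract}

\section{Introduction}

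\subsubsection{Context.}
Bipartite graphs whose edges are colored with $0,\dots,D$, each color occurring once at each vertex, are the Feynman graphs of colored tensor models. The order at which such a graph enters the $1/N$ expansion is its \emph{degree} \cite{Gur}. Gurau and Schaeffer \cite{GS} enumerated the graphs of any fixed degree. They erase the melons of a graph, shrink its chains of dipoles, and show that only finitely many \emph{reduced schemes} can result.

This finiteness is the hard part of their proof. They first bound the number of dipoles and chains of a scheme, by a deletion algorithm that tracks two kinds of marks and an auxiliary forest. They then bound the number of remaining vertices, with separate estimates for $D=3,4,5,6$ and $D\geq7$. Later work on related models follows the same two steps \cite{FT,BNT}. By contrast, Fusy, Lionni and Tanasa \cite{FLT} found that colored graphs are much easier to count according to a different parameter, the \emph{order}, because the order is the cycle rank of an auxiliary graph.

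\subsubsection{Our results.}
We reprove the main theorem of \cite{GS}. Let $H_\delta(z)$ count the colored graphs of degree $\delta$, rooted at an edge of color $0$, by their number of black vertices. Let $T(z)$ be the power series defined by $T=1+zT^{D+1}$.

\begin{theorem}[Gurau and Schaeffer]\label{thm:main}
Let $D\geq3$ and $\delta\geq0$. The set $\mathcal S_\delta$ of reduced schemes of degree $\delta$ with root color $0$ is finite, and
\[
H_\delta(z)=T(z)\sum_{S\in\mathcal S_\delta}
\left[\frac{P_S(u)}{(1-u^2)^{U_S+B_S}\,(1-D^2u^2)^{B_S}}\right]_{u=zT(z)^{D+1}} .
\]
Here $U_S$ and $B_S$ are the numbers of unbroken and broken chain-vertices of $S$, and $P_S$ is the monomial \eqref{eq:monomial}.
\end{theorem}

Our proof compares the degree with a cycle rank. To each way of grouping the vertices of $G$ into black--white pairs we attach an incidence graph. When $G$ is connected, its \emph{excess} $\eps(G)$ is the least cycle rank of these incidence graphs (see Section~\ref{sec:notation} for the general definition).

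\begin{theorem}\label{thm:excess}
For $D\geq3$, every colored graph $G$ satisfies $\eps(G)\leq D\,\delta(G)$.
\end{theorem}

The proof is an induction with three short cases. Once the incidence graph is pruned, its leaves away from the root are melons and its unbranched paths are chains. So Theorem~\ref{thm:excess} bounds the dipoles, the chains and all other vertices of a scheme at once: a reduced scheme of degree $\delta\geq1$ has fewer than $5D\delta$ black vertices and chain-vertices in total.

\subsubsection{Discussion.}
Theorem~\ref{thm:excess} replaces both finiteness steps of \cite{GS}; we have not found it in the literature. A second simplification is that melons are handled by the standard inclusion--exclusion on marked patterns \cite[Section III.7]{FS}. We therefore need no study of $2$-edge-cuts, melonic subgraphs or uniqueness of the core. Jackets are not used either, and no outside result on colored graphs is assumed.

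Several ingredients are borrowed. Chains, their types and schemes are those of \cite{GS}, as is the face count in Lemma~\ref{lem:faces}. The removal of two adjacent vertices goes back to the dipole moves of \cite{FG}. Its effect on the degree is computed in \cite{GS} when the vertices are joined by several edges, and we use the same computation for single edges too. Pairings and their incidence graphs come from \cite{BLR,Lio}, and the excess of a pairing is the order, in the sense of \cite{FLT}, of the graph obtained by adding the pairing as a new color. Counting branch points at fixed cycle rank is Wright's method \cite{Wri}. We do not revisit the applications of Theorem~\ref{thm:main} made in \cite{GS}, namely the search for dominant schemes and the double scaling limit.

\subsubsection{Organization of the paper.}
Section~\ref{sec:notation} contains the definitions and a lemma on the removal of two vertices. Section~\ref{sec:melons} disposes of melons and Section~\ref{sec:chains} describes chains. In Section~\ref{sec:schemes} we define schemes and deduce their finiteness from Theorem~\ref{thm:excess}. That theorem is proved in Section~\ref{sec:proof}, using only Section~\ref{sec:notation}. Section~\ref{sec:enum} computes the generating function.

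\section{Notation and generalities on colored graphs}\label{sec:notation}

Throughout, $D\geq3$.

\begin{definition}
A \emph{colored graph} is a finite bipartite multigraph, with black and white vertices, in which every vertex meets exactly one edge of each color $0,\dots,D$. It may be disconnected or empty. For $i\neq j$, its \emph{$\{i,j\}$-faces} are the cycles formed by the edges of colors $i$ and $j$. If $G$ has $k$ black vertices, $c$ components and $F$ faces, its \emph{degree} is
\[
\delta(G)=\binom D2k+Dc-F .
\]
\end{definition}

We write $v^i$ for the neighbor of $v$ along color $i$. A \emph{rooted graph} is a connected colored graph with a distinguished edge of color $0$, taken up to isomorphism. The \emph{ring}, a root edge closed on itself, is also counted as a rooted graph, with $k=\delta=0$.

A \emph{pairing} $\tau$ of $G$ is a partition of the vertices into pairs $(b,w)$, with $b$ black and $w$ white, not necessarily adjacent. Each color $i$ permutes the pairs, by sending $(b,w)$ to the pair containing $b^i$. We call the cycles of this permutation the \emph{$i$-cycles} of $\tau$. An $i$-cycle of length $\ell$ uses $\ell$ pairs and $\ell$ edges of color $i$; when $\ell=1$ it is an edge inside a pair. Let $f(\tau)$ be the total number of cycles, over all $D+1$ colors.

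\begin{definition}
The \emph{excess} of $\tau$ is $\eps(G,\tau)=Dk+c-f(\tau)$, and $\eps(G)=\min_\tau\eps(G,\tau)$. The \emph{incidence graph} $\Gamma_\tau$ has one node for each pair and one for each cycle, every pair being joined to the $D+1$ cycles through it.
\end{definition}

The graph $\Gamma_\tau$ has $k+f(\tau)$ nodes and $(D+1)k$ edges. If $G$ is connected then so is $\Gamma_\tau$, and its cycle rank (edges minus nodes plus one) is $\eps(G,\tau)$.

Let $b$ and $w$ be adjacent vertices of $G$. Call a color $i$ \emph{inner} if $b^i=w$, and \emph{outer} otherwise. To \emph{remove} $(b,w)$ is to delete both vertices and to add, for each outer color $i$, a \emph{new edge} $b^iw^i$ of color $i$. The result is a colored graph $G'$.

\begin{lemma}\label{lem:removal}
Let $t\leq D$ be the number of outer colors, let $C$ be the number of components of $G'$ that contain a new edge, and put $r=t-C$, so that $0\leq r\leq D-1$. Let $\mu$ be the number of sets $\{i,j\}$ of two outer colors for which $b$ and $w$ lie on different $\{i,j\}$-faces. Then
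\begin{align}
\eps(G)-\eps(G')&\leq r, \label{eq:eps}\\
\delta(G)-\delta(G')&=Dr-2\mu\;\geq\; r(D-1-r)\;\geq\;0. \label{eq:delta}
\end{align}
If $t\leq1$, then $\delta(G)=\delta(G')$.
\end{lemma}

\begin{proof}
We have $k(G)=k(G')+1$ and $c(G)=c(G')+1-C$. Let $m=D+1-t$ be the number of inner colors. Add the pair $(b,w)$ to a pairing of $G'$. This creates one cycle for each inner color and lengthens one cycle for each outer color. So the excess grows by $D+(1-C)-m=r$, which gives \eqref{eq:eps}.

Next consider the $\{i,j\}$-faces through $b$ or $w$. If $i$ and $j$ are both inner, a face of length $2$ disappears. If just one is inner, a face is shortened. If both are outer, there are two possibilities.
\begin{itemize}
\item The vertices $b$ and $w$ are on different faces. These merge into one face, which contains the new edges of colors $i$ and $j$.
\item They are on the same face. Since $G$ is bipartite, one arc from $b$ to $w$ begins and ends with color $i$, and the other with color $j$. The face splits in two.
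\end{itemize}
Hence
\[
F(G)-F(G')=\binom m2-\binom t2+2\mu=\binom D2+D(1-t)+2\mu ,
\]
and the equality in \eqref{eq:delta} follows.

Let the $C$ components contain $t_1,\dots,t_C$ new edges, so that $\sum(t_s-1)=r$ and $t_s\leq r+1$. A merge involves two new edges of the same component. Thus $2\mu\leq\sum t_s(t_s-1)\leq r(r+1)$, which gives the inequality. Finally, $t\leq1$ forces $r=\mu=0$. \qed
\end{proof}

\section{Melons}\label{sec:melons}

A \emph{melon} of a rooted graph is a pair of vertices joined by $D$ non-root edges. Let $M_\delta(u)$ count the melon-free rooted graphs of degree $\delta$ by their number of black vertices.

\begin{proposition}\label{prop:melons}
We have $H_\delta(z)=T(z)\,M_\delta\bigl(zT(z)^{D+1}\bigr)$.
\end{proposition}

\begin{proof}
The \emph{slots} of a rooted graph are its non-root edges and the two halves of its root edge. The ring has a single slot. In all cases there are $(D+1)k+1$ slots.

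Take a rooted graph and mark some of its melons. Melons are vertex-disjoint, since $2D>D+1$. Marked melons that follow one another along non-root edges form strings. No string closes up along non-root edges, for it would be a component without the root. Removing the marked melons leaves a rooted graph $G_0$, together with the length of the string that occupied each slot of $G_0$. Conversely, strings of arbitrary lengths can be inserted in the slots of any $G_0$, in exactly one way. By Lemma~\ref{lem:removal} the degree does not change.

Give weight $u$ to each black vertex and weight $-1$ to each mark. A graph that has a melon then has total weight $0$, and each slot contributes $1/(1+u)$. Therefore
\[
M_\delta(u)=\frac1{1+u}\,H_\delta\!\left(\frac{u}{(1+u)^{D+1}}\right).
\]
For $u=zT^{D+1}$ we have $1+u=T$, and the argument of $H_\delta$ is $z$. \qed
\end{proof}

\section{Chains}\label{sec:chains}

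\subsection{Maximal chains}

A \emph{dipole} of a rooted graph is a pair of vertices joined by exactly $D-1$ non-root edges. For each of the two other colors, the two half-edges of that color form an \emph{end} of the dipole. Two vertex-disjoint dipoles are \emph{linked} if two non-root edges join an end of one to an end of the other. A \emph{chain} is a sequence of $p\geq2$ distinct dipoles, each linked to the next. Its ends are the two ends not used by these links. (In \cite{GS} these objects are called $(D-1)$-dipoles and proper chains.)

\begin{lemma}\label{lem:disjoint}
The dipoles that take part in a link are pairwise vertex-disjoint, and they are partitioned into maximal chains.
\end{lemma}

\begin{proof}
Suppose that two such dipoles $vx$ and $vy$ share the vertex $v$. Then $2(D-1)\leq D+1$, so $D=3$ and these dipoles use all four edges at $v$. A link of $vx$ must therefore lead to a dipole $yv'$, with $v'\neq v$ adjacent to $x$. Likewise $vy$ is linked to a dipole $xv''$ with $v''\neq v$. The only neighbors of $x$ are $v$ and $v''$, so $v''=v'$. The four dipoles then form a component without the root, which is impossible.

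Each end takes part in at most one link, and a cycle of links would again be a component without the root. So the links form disjoint paths. \qed
\end{proof}

\subsection{Types of chains}

Read from one end, a chain is encoded by the word $c_0c_1\cdots c_p$, where $c_{s-1}\neq c_s$ are the colors of the ends of its $s$th dipole. The chain is \emph{unbroken} if this word uses only two colors, and \emph{broken} otherwise. Its \emph{type} records the end colors $c_0$ and $c_p$, the parity of $p$, whether it is broken, and, if it is unbroken, its two colors.

\begin{lemma}\label{lem:faces}
The type of a chain determines how the bicolored paths inside it connect the four half-edges of its ends. The number of faces lying entirely inside a chain of $p$ dipoles is $\binom D2p-D$ if it is broken, and $\binom D2p-D+1$ if it is unbroken.
\end{lemma}

\begin{proof}
A path of colors $\{c_0,j\}$ entering the first dipole moves from dipole to dipole as long as the letters of the word lie in $\{c_0,j\}$. At the first other letter it crosses the current dipole and runs back to the other half-edge of the end where it started. So it traverses the chain only if the chain is unbroken with colors $\{c_0,j\}$, and then the parity of $p$ determines where it exits. The same holds from the other end.

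Now close each end into an edge. The resulting graph is emptied by $p$ removals with $t\leq1$. It thus has degree $0$, and so $\binom D2p+D$ faces. The two closing edges lie on $2D$ faces in the broken case and on $2D-1$ faces in the unbroken case. \qed
\end{proof}

\section{Schemes}\label{sec:schemes}

\subsection{Reduced schemes}

\begin{definition}
A \emph{scheme} is defined like a rooted graph, except that besides ordinary vertices it may have \emph{chain-vertices}. A chain-vertex carries a type and has two ends. Each end consists of a black and a white half-edge, of the color prescribed by the type. The scheme is \emph{reduced} if:
\begin{enumerate}
\item[(i)] it has no melon, and no non-root edge joins the two half-edges of an end of a chain-vertex;
\item[(ii)] no two of its dipoles and chain-vertices are linked.
\end{enumerate}
Here melons and dipoles consist of ordinary vertices, and links are defined through ends as before.
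\end{definition}

To \emph{fill} a scheme is to replace each chain-vertex by a chain of its type. A scheme is connected and rooted, so it has no nontrivial automorphism. We may therefore order the ends of each chain-vertex once and for all, and a filling is then a choice of one word per chain-vertex.

\begin{proposition}\label{prop:fill}
Every melon-free rooted graph is obtained exactly once by filling a reduced scheme, and every such filling is melon-free. All fillings of a scheme have the same degree, called the \emph{degree of the scheme}.
\end{proposition}

\begin{proof}
Let $G$ be melon-free. By Lemma~\ref{lem:disjoint} we can replace all its maximal chains by chain-vertices. The resulting scheme satisfies (i) because $G$ has no melon, and (ii) because every link of $G$ lies in a maximal chain.

Conversely, let $G$ be a filling of a reduced scheme $S$. By (i) the inserted pairs of vertices are dipoles of $G$. A vertex of a dipole cannot belong to a melon, since $(D-1)+D>D+1$, and $S$ has no melon. So $G$ is melon-free. By Lemma~\ref{lem:disjoint}, any other dipole of $G$ that takes part in a link avoids the inserted chains, and is thus a dipole of $S$. Condition (ii) now excludes every link except those inside the inserted chains. These are therefore the maximal chains of $G$, and $G$ determines $S$ and the filling.

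Finally, by Lemma~\ref{lem:faces}, the number of faces of $G$ that do not lie inside one inserted chain depends only on $S$. By the same lemma, the dipoles and internal faces of an inserted chain contribute $D$ or $D-1$ to $\binom D2k-F$, according to its type. \qed
\end{proof}

\subsection{Schemes of fixed degree}

The \emph{size} of a scheme is its number of ordinary black vertices plus its number of chain-vertices. There are finitely many schemes of each size, since there are finitely many types and as many white ordinary vertices as black ones.

\begin{proposition}\label{prop:finite}
A reduced scheme of degree $\delta$, other than the ring, has size at most $5D\delta-2$. In particular, $\mathcal S_\delta$ is finite.
\end{proposition}

\begin{proof}
Let $G$ be a filling of the scheme. By Theorem~\ref{thm:excess}, $G$ has a pairing $\tau$ of excess $\eps\leq D\delta$. Let $\rho$ be the cycle of $\tau$ that contains the root edge. Delete from $\Gamma_\tau$ all cycles of length $1$ other than $\rho$. These nodes are leaves, so the remaining graph $\Gamma$ is connected and has cycle rank $\eps$. Writing $\mathrm{val}(x)$ for the number of edges at a node $x$ of $\Gamma$, we get
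\begin{equation}\label{eq:euler}
\sum_{x}\bigl(\mathrm{val}(x)-2\bigr)=2\eps-2 .
\end{equation}

A pair whose vertices are joined by $m$ non-root edges has valency $D+1-m$. As $G$ is melon-free, this is at least $2$, with equality exactly for dipoles. A cycle of $\Gamma$ other than $\rho$ also has valency at least $2$. If it has valency $2$ and both its neighbors are dipoles, then it is a link between them.

Call a node \emph{special} if it is $\rho$ or has valency at least $3$, and let $s$ be the number of special nodes. Since $\mathrm{val}(\rho)\geq1$, equation \eqref{eq:euler} gives $-1+(s-1)\leq2\eps-2$, that is, $s\leq2\eps$. The other nodes have valency $2$. They form disjoint paths, each attached to the special nodes by two edges. By \eqref{eq:euler} the valencies of the special nodes add up to $2\eps-2+2s$, so there are at most $\eps-1+s$ paths.

If a path contains two or more pairs, they form a chain, which lies within a single chain-vertex of the scheme. So each path accounts for at most one unit of size. The same is true of each special pair, and there are at most $s-1$ of these. The size is therefore at most $(\eps-1+s)+(s-1)\leq5\eps-2$. \qed
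\end{proof}

\section{Proof of Theorem~\ref{thm:excess}}\label{sec:proof}

We use induction on $k$, over all colored graphs, connected or not. The empty graph has $\eps=\delta=0$. Call an edge of color $l$ a \emph{chord} if its endpoints lie on a common $\{i,j\}$-face with $l\notin\{i,j\}$. An edge parallel to another edge is a chord, so a graph without chords is simple.

\subsubsection{The graph has a chord.}
Remove the endpoints of the chord and apply Lemma~\ref{lem:removal}. If $r\leq D-2$, then $\delta(G)-\delta(G')\geq r$. If $r=D-1$, then $t=D$, so all colors except that of the chord are outer. The definition of a chord then gives $\mu\leq\binom D2-1$, whence $\delta(G)-\delta(G')\geq2$. In both cases $r\leq D(\delta(G)-\delta(G'))$, and by induction
\[
\eps(G)\leq\eps(G')+r\leq D\delta(G')+r\leq D\delta(G).
\]

\subsubsection{The graph has no chord, but has a face of length 4.}
Let $Q$ be such a face, say of colors $0$ and $1$, with vertices $b_1,w_1,b_2,w_2$ in cyclic order and $b_1w_1$ of color $0$. Let $G-Q$ be the graph obtained by deleting these four vertices. Since $G$ is simple, the vertices $v^i$ with $v\in Q$ and $i\geq2$ belong to $G-Q$. They all lie in one component of $G-Q$, for the following two reasons.
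\begin{itemize}
\item Let $xy$ be an edge of $Q$, of color $l$, and let $i\geq2$. Each of the other two vertices of $Q$ is joined to $x$ or $y$ by an edge of color $1-l$. As there is no chord, the $\{l,i\}$-face through $xy$ avoids these two vertices. The rest of this face thus connects $x^i$ to $y^i$ in $G-Q$.
\item Let $i,j\geq2$ be distinct. As there is no chord, the $\{i,j\}$-face through $b_1$ avoids $w_1$ and $w_2$. Follow it from $b_1$, starting with color $i$, until it first returns to $Q$. It returns at a black vertex $b$, hence along color $j$. This connects $b_1^i$ to $b^j$ in $G-Q$.
\end{itemize}

Now remove $(b_1,w_1)$. By Lemma~\ref{lem:removal} the excess drops by at most $D-1$ and the degree does not increase. The vertices $b_2$ and $w_2$ are then joined by the colors $0$ and $1$, and their other edges are unchanged. Remove them too, obtaining a graph $G''$ that contains $G-Q$. The $D-1$ new edges $b_2^iw_2^i$ lie in one component, so this second removal has $r=D-2$. Altogether
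\[
\eps(G)\leq\eps(G'')+2D-3,\qquad \delta(G)\geq\delta(G'')+D-2 .
\]
Since $D(D-2)-(2D-3)=(D-1)(D-3)\geq0$, the induction hypothesis for $G''$ gives $\eps(G)\leq D\delta(G)$.

\subsubsection{The graph has no chord and no face of length 4.}
All faces now have length at least $6$, so $F\leq\binom{D+1}2\frac k3$ and
\[
\delta(G)\geq\binom D2k-\binom{D+1}2\frac k3=\frac{D(D-2)}3\,k\geq k .
\]
The pairing $\tau$ given by the edges of color $0$ has $f(\tau)\geq k\geq c$. Hence $\eps(G)\leq Dk\leq D\delta(G)$, and the proof is complete. \qed

\section{Exact enumeration}\label{sec:enum}

It remains to count the words of each type, with weight $u^p$. An unbroken type has exactly one word for each $p\geq2$ of the prescribed parity. Its generating function is
\[
\frac{u^a}{1-u^2},\qquad a=2\ \text{ if $p$ is even},\quad a=3\ \text{ if $p$ is odd}.
\]

In general, a word is a walk on the complete graph $K_{D+1}$, whose adjacency matrix has eigenvalues $D$ and $-1$. The number of words with given $p$, $c_0$ and $c_p$ is therefore
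\[
\frac{D^p-(-1)^p}{D+1}+(-1)^p\,\mathbf 1_{c_0=c_p}.
\]
Among them, one is unbroken if $c_0\neq c_p$ and $p$ is odd, $D$ are unbroken if $c_0=c_p$ and $p$ is even, and none is unbroken otherwise. This leaves $(D^p-D^j)/(D+1)$ broken words, where
\[
j=\begin{cases}
0&\text{if $p$ is even and $c_0\neq c_p$,}\\
1&\text{if $p$ is odd,}\\
2&\text{if $p$ is even and $c_0=c_p$.}
\end{cases}
\]
The generating function of a broken type is thus
\[
\sum_{n\geq1}\frac{D^{j+2n}-D^j}{D+1}\,u^{j+2n}
=\frac{(D-1)D^j\,u^{j+2}}{(1-u^2)(1-D^2u^2)} .
\]

For a reduced scheme $S$ with $k(S)$ ordinary black vertices, put
\begin{equation}\label{eq:monomial}
P_S(u)=u^{k(S)}\prod_{x\text{ unbroken}}u^{a(x)}\prod_{x\text{ broken}}(D-1)D^{j(x)}u^{j(x)+2},
\end{equation}
where $x$ runs over the chain-vertices of $S$. Proposition~\ref{prop:fill} gives
\[
M_\delta(u)=\sum_{S\in\mathcal S_\delta}\frac{P_S(u)}{(1-u^2)^{U_S+B_S}(1-D^2u^2)^{B_S}} .
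\]
The sum is finite by Proposition~\ref{prop:finite}, and Proposition~\ref{prop:melons} turns this identity into Theorem~\ref{thm:main}. \qed

\end{document}
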